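\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\Gs}{G^{\mathrm{sc}}}
\newcommand{\RH}{\mathbf{RH}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pardeg}{pardeg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

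\begin{document}

\title[Parabolic $G$-connections and the Riemann-Hilbert morphism]
{Moduli of parabolic $G$-connections on a curve and the Riemann-Hilbert morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective curve of genus $g$ with $n\geq1$ marked points, and let $G$ be a connected complex reductive group. We study the Riemann-Hilbert morphism $\RH$ from the moduli space of semistable parabolic $G$-connections to the character variety. For full flags we prove that $\RH$ is proper, surjective and bimeromorphic for every $G$, every weight and every exponent, in the optimal range $2g-2+n>0$. This extends a theorem of Inaba for $GL_r$. For flags of arbitrary type we prove that $\RH$ is locally projective and generically finite, and we determine its image. It is always surjective in positive genus. For a generic weight and any genus, it is surjective if and only if the dimension of the character variety does not exceed the expected one.
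\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g$ with distinct marked points $t_1,\ldots,t_n$, where $n\geq 1$. Taking the monodromy of a logarithmic connection gives a holomorphic map $\RH$ from a moduli space of parabolic connections to a character variety. When the eigenvalues of the residues are special, $\RH$ contracts subvarieties. Its properness and surjectivity are then delicate, because the source depends on a stability condition and the target does not.

Following the rank two case treated in \cite{IIS}, Inaba proved that $\RH$ is proper, surjective and bimeromorphic, and that it is a symplectic resolution \cite[Theorem 2.2]{In}. His theorem has four hypotheses: the group is $GL_r$; the flags are full; the weight is generic; and $rn-2r-2>0$ if $g=0$, while $n>1$ if $g=1$.

Our first result, Theorem \ref{main-thm}, keeps the full flags and allows any connected reductive group $G$, any weight, and any $(g,n)$ with $2g-2+n>0$. In this range, which cannot be enlarged, $\RH$ is again proper, surjective and bimeromorphic. The assertion about resolutions has to be modified. If $[G,G]$ is simply connected and the weight is generic, then $\RH$ is a $\mathbf Q$-factorial terminalization, and it is a resolution exactly when $G$ is of type $A$.

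Our second result, Theorem \ref{general-thm}, concerns flags of arbitrary type. For $GL_r$, Inaba and Saito proved properness in this setting. They observed that surjectivity can fail in genus zero and left open when it holds \cite[\S2]{IS}. We determine the image of $\RH$ for all groups, types, weights and exponents. For a generic weight, the evident dimension obstruction turns out to be the only obstruction to surjectivity. In positive genus $\RH$ is always surjective.

We use the correspondence between parabolic connections and filtered local systems, due to Simpson \cite{Si1} for $GL_r$ and, locally, to Boalch \cite{Bo} for general $G$. Yamakawa \cite{Ya} made it an isomorphism of moduli spaces for $GL_r$, which gives another proof of properness. Huang, Kydonakis, Sun and Zhao \cite{HKSZ} give such an isomorphism for general $G$, for stable objects with fixed local data; see also \cite{HS} for the Betti moduli spaces. For $GL_r$ these spaces are normal and irreducible by the work of Kaplan--Schedler \cite{KS} and Shu \cite{Sh}, and many $GL_r$ cases of our results can also be deduced from there. Those two papers rely on quivers, which are not available for general $G$.

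In sections \ref{normal-form} and \ref{moduli} we prove the form of the correspondence that we need, in which the exponents vary and strictly semistable objects are allowed. The ideas in these two sections come from \cite{Si1,Bo,Ya}.

Section \ref{symplectic} contains the main estimate, Lemma \ref{isotropy}. It bounds the dimension of any family of filtered local systems, stable or not, in terms of its image in the character variety. It is an analogue of an estimate of Crawley-Boevey for quivers \cite{CB}. The first step of its proof imitates the proof that the Steinberg variety is Lagrangian \cite[\S3.3]{CG}.

In section \ref{riemann-hilbert} we combine this estimate with a deformation of the exponents in the direction of the Betti weight, a device familiar from quiver varieties, and prove Theorem \ref{general-thm}. In section \ref{irreducibility} we prove Theorem \ref{main-thm}. The irreducibility needed there is obtained by the point counting method of Liebeck and Shalev \cite{LS1,LS2}. Section \ref{isomonodromy} treats families of curves and the geometric Painlev\'e property.

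\section{Main results}\label{results}

Complex spaces, varieties and their fibers are taken reduced unless we call them schemes. Varieties may be reducible, and $\dim\emptyset=-\infty$.

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with Weyl group $W$. Let $\ft_\R$ be the real span of the cocharacters. Write $x=x^{\fz}+x'$ according to $\fg=\fz\oplus[\fg,\fg]$, and put $e(x)=\exp(-2\pi\sqrt{-1}x)$. Let $\Gs$ be the simply connected cover of $[G,G]$. A parabolic subgroup of $G$ and its preimage in $\Gs$ are denoted by the same letter, and likewise for Levi subgroups.

A \emph{type} is a tuple of parabolic subgroups $P_i=L_iN_{P_i}\supset B$, with Levi factors $L_i\supset T$. A \emph{weight} is a tuple $\alpha=(\alpha_i)$ such that $\alpha_i\in\fz(\fl_i)\cap\ft_\R$ and $0<\langle\beta,\alpha_i\rangle<1$ for all roots $\beta$ of $N_{P_i}$. Fix also
\[
 d=(2\pi\sqrt{-1}\,d^{\fz},\zeta)\in\pi_1(G)=\ker(\fz\times\Gs\to G),
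\]
and put
\[
 \Lambda=\Big\{\lambda\in\prod_i\fz(\fl_i)\ \Big|\ d^{\fz}+\sum_i\lambda_i^{\fz}=0\Big\},
 \qquad
 \delta=(2g-2)\dim G+2\dim\fz+2\sum_i\dim G/P_i .
\]

\begin{Definition}
A \emph{parabolic connection} with exponent $\lambda\in\Lambda$ consists of a principal $G$-bundle $E$ on $C$ of topological type $d$, a connection $\nabla$ on $E$ with logarithmic poles at the $t_i$, and $P_i$-orbits $l_i\subset E|_{t_i}$, such that the residue at $t_i$ lies in $\lambda_i+\Lie N_{P_i}$ in any frame belonging to $l_i$.
\end{Definition}

For a maximal proper parabolic subgroup $P'\supset B$, let $\omega$ be its character on $\det\Lie P'$. Let $F\subset E$ be a $\nabla$-invariant reduction to $P'$. Choose $w_i\in W$ such that $F|_{t_i}\dot w_i$ meets $l_i$, and put
\[
 \pardeg F=\deg F(\omega)+\sum_i\langle\omega,w_i\alpha_i\rangle .
\]

\begin{Definition}
A parabolic connection is \emph{$\alpha$-semistable} (resp.\ \emph{$\alpha$-stable}) if $\pardeg F\leq0$ (resp.\ $<0$) for all such $P'$ and $F$. The weight $\alpha$ is \emph{generic at $\lambda$} if the two notions agree for the exponent $\lambda$.
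\end{Definition}

Let $S$ be the product of the connected centers of the $L_i$ in $\Gs$, and define $s(\lambda)=(e(\lambda_i'))_i\in S$. Let $R\subset G^{2g}\times(\Gs)^n\times S$ be the closed subvariety of all $(A_j,B_j,c_i,s_i)$ satisfying
\begin{equation}\label{relation}
 \prod_{j=1}^g[A_j,B_j]\prod_{i=1}^nc_i=\zeta,
 \qquad \text{$c_i$ is conjugate to an element of $s_iN_{P_i}$}.
\end{equation}
Here the commutators $A_jB_jA_j^{-1}B_j^{-1}$ are lifted canonically to $\Gs$. Put
\[
 X=R\git G,\qquad RP=X\times_S\Lambda .
\]
If $[G,G]$ is simply connected, the fiber $RP_\lambda$ is the usual character variety with local monodromies $e(\lambda_i^{\fz})c_i$ conjugate into $e(\lambda_i)N_{P_i}$. For $GL_r$ it is the target used in \cite{In,IS}. In general it is finite over the usual character variety. A tuple is \emph{irreducible} if no proper parabolic subgroup contains all $A_j,B_j,c_i$.

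Given a parabolic connection, trivialize $E$ on a disc around $t_i$ and take the local monodromy in the universal covering group $\fz\times\Gs$. This is well defined, since gauge transformations on a disc lift. The product of the commutators and of these local monodromies is the obstruction to lifting $E$ to $\fz\times\Gs$, that is, $d$. So the monodromy defines a point of $RP$, holomorphically in families.

\begin{Theorem}\label{moduli-exists}
For every type and weight, holomorphic families of $\alpha$-semistable parabolic connections have a coarse moduli space $M^\alpha\to\Lambda$, in the sense of a complex space corepresenting the moduli functor. The morphism
\[
 \RH:M^\alpha\longrightarrow RP
\]
is projective locally over $\Lambda$, hence proper. Each $\RH_\lambda:M^\alpha_\lambda\to RP_\lambda$ is the analytification of a projective morphism of varieties.
\end{Theorem}

For $GL_r$ and a generic weight, $M^\alpha$ is the analytification of the moduli scheme of \cite{In,IS}. Indeed analytic families are locally induced from the algebraic parameter scheme; see the proof of \cite[Proposition 6.1]{In}. Algebraic notions on $M^\alpha_\lambda$ will refer to the structure in Theorem \ref{moduli-exists}. We neither construct nor use the de Rham algebraic structure.

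\begin{Theorem}\label{main-thm}
Assume that all $P_i=B$ and that $2g-2+n>0$. Let $G$, $d$ and $\alpha$ be arbitrary. Then $\RH:M^\alpha\to RP$ is proper, surjective and bimeromorphic. Moreover:
\begin{enumerate}
\item $\RH$ is an isomorphism over the locus where the representation is irreducible and $\langle\beta,\lambda_i\rangle\notin\Z$ for all $i$ and all roots $\beta$.
\item For every $\lambda$, both $M^\alpha_\lambda$ and $RP_\lambda$ are irreducible normal varieties of dimension $\delta$ with symplectic singularities, and $\RH_\lambda$ is projective, surjective and bimeromorphic.
\item If $[G,G]$ is simply connected and $\alpha$ is generic at $\lambda$, then $M^\alpha_\lambda$ has only terminal quotient singularities. It is smooth if and only if all simple factors of $G$ are of type $A$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{general-thm}
Let $G$, $g$, $n$, $d$, the type, the weight $\alpha$ and the exponent $\lambda$ be arbitrary. Put $\theta=\alpha-\mathrm{Re}\,\lambda$, with components $\theta'_i$ in $[\fg,\fg]$.
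\begin{enumerate}
\item $\RH_\lambda$ is generically finite on each irreducible component of $M^\alpha_\lambda$. If $\alpha$ is generic at $\lambda$, then $M^\alpha_\lambda$ is empty or a symplectic orbifold of pure dimension $\delta$, and $\RH_\lambda$ is semismall: $2\dim Z\leq\delta+\dim\RH_\lambda(Z)$ for every irreducible subvariety $Z$.
\item The image of $\RH_\lambda$ is the set of limits of points of $RP_{\lambda+\eta\theta'}$, as $\eta\in\C^\times$ tends to $0$.
\item If $\dim RP_\lambda\leq\delta$, then $\RH_\lambda$ is surjective. The converse holds if $\alpha$ is generic at $\lambda$.
\item $\RH_\lambda$ is surjective if $g\geq1$, and also if at least three of the $P_i$ equal $B$.
\item $\RH_\lambda$ is bimeromorphic if $g\geq1$ and all simple factors of $G$ are of type $A$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Neither hypothesis of Theorem \ref{main-thm} can be dropped.

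(1) Let $g=0$, $n\leq2$, $P_i=B$, $d=0$ and $\lambda=0$, with $G$ not a torus. Choose $\alpha$ so that no $\sum_i\langle\omega,w_i\alpha_i\rangle$ is an integer. Then $\alpha$ is generic and $\delta<0$, so $M^\alpha_0$ is empty. But $RP_0$ contains the trivial representation.

(2) Let $G=Sp_4$, $g=2$, $n=1$, $\lambda=0$, and let $P_1$ stabilize a line. The map $G\times^{P_1}N_{P_1}\to G$ has degree two onto its image. By section \ref{moduli}, the fiber of $\RH_0$ has two points over any irreducible representation with central stabilizer and with $c_1$ in the dense class. These representations form an open set. It is non-empty, since $A_1,B_1$ may generate a Zariski dense subgroup and every element of $G$ is a commutator $[A_2,B_2]$.

For partial flags we do not classify all cases in which $\RH_\lambda$ is bimeromorphic.
\end{Remark}

\begin{Theorem}\label{gpp-thm}
Let $\cC\to\cT$ be a holomorphic family of $n$-pointed curves over a connected complex manifold, having $C$ as a fiber. Let $\tilde\cT$ be the universal cover of $\cT$. For every type and weight the relative moduli space $M^\alpha_{\cC/\cT}$ exists, and isomonodromic deformation gives an isomorphism
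\[
 M^\alpha_{\cC/\cT}\times_\cT\tilde\cT\cong\tilde\cT\times M^\alpha
\]
under which the relative Riemann-Hilbert morphism is $\mathrm{id}\times\RH$. In particular Theorem \ref{main-thm} holds in families. Moreover the geometric Painlev\'e property holds: each path in $\cT$ has a unique isomonodromic lift with any given initial point.
\end{Theorem}

\section{Normal form of parabolic connections}\label{normal-form}

Fix $\lambda^0\in\Lambda$ and put $\theta=\alpha-\mathrm{Re}\,\lambda^0$. Let $U$ be a neighborhood of $\lambda^0$ on which the eigenvalues of $\lambda_i-\lambda_i^0$, in the finitely many representations used below, have modulus less than a sufficiently small $\epsilon>0$.

In this section we work at one point $t_i$, with a coordinate $z$, and omit the index $i$. Let $H$ be the identity component of the centralizer of $e(\lambda^0)$. Its roots are the $\beta$ with $\langle\beta,\lambda^0\rangle\in\Z$. Such a root vanishes on $\theta$ only if it is a root of $L$. Choose a parabolic subgroup $Q=LN$, with Levi factor $L$, such that all roots of $N$ are nonnegative on $\theta$. Then $Q_H:=Q\cap H=LN_H$, and the roots of $N_H$ are the roots of $H$ that are positive on $\theta$. Put $\fn_H=\Lie N_H$.

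\begin{Proposition}\label{local-rh}
Let $Z$ be a complex space with a map $\lambda:Z\to U$. Families over $Z$ of germs of parabolic connections with exponent $\lambda$ are equivalent to families of flat $Q$-bundles on the punctured germ with monodromy in $e(\lambda)N$. The equivalence preserves the underlying flat $G$-bundle, commutes with base change, and is independent of $z$.

Locally on $Z$ there is a frame of $E$, with value in $l$ at $z=0$, in which
\begin{equation}\label{nf}
 \nabla=d+\big(\lambda^0+\Ad(z^{-\lambda^0})x\big)\frac{dz}z,
 \qquad x\in\lambda-\lambda^0+\fn_H,
\end{equation}
and the $Q$-bundle is generated by the flat frame $z^{-\lambda^0}z^{-x}$.
\end{Proposition}

\begin{proof}
{\bf Step 1.} We construct the frame. Give $z^k\fg_\beta$ the degree $k+\langle\beta,\alpha\rangle$, where $\beta$ is a root or $0$. In any frame with value in $l$ at $0$ we have $\nabla=d+A\,dz/z$, where $A-\lambda$ has only terms of positive degree. If $y$ is homogeneous of degree $\nu>0$, the gauge transformation $\exp y$ changes $A$ by $-(z\partial_z+\mathrm{ad}\,\lambda)y$ modulo degrees $>\nu$. On $z^k\fg_\beta$ the operator $z\partial_z+\mathrm{ad}\,\lambda$ is multiplication by $k+\langle\beta,\lambda\rangle$. This vanishes nowhere on $U$ unless $k+\langle\beta,\lambda^0\rangle=0$, in which case the degree is $\langle\beta,\theta\rangle$.

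Removing all other terms in order of degree, we reach \eqref{nf} by a formal gauge transformation $\Phi=\sum\Phi_kz^k$ with $\Phi_0\in P$. In a faithful representation $\Phi$ solves a linear system $z\partial_z\Phi+\mathcal A\Phi=0$ with holomorphic coefficients. Hence
$\|\Phi_k\|\leq\frac2k\sum_{j<k}\|\mathcal A_{k-j}\|\,\|\Phi_j\|$
for large $k$, and $\Phi$ converges near $z=0$, locally uniformly on $Z$.

{\bf Step 2.} The connection \eqref{nf} has the flat frame $z^{-\lambda^0}z^{-x}$, with monodromy $c=e(\lambda^0)e(x)\in e(\lambda)N_H$. The map $x\mapsto c$ is a $Q_H$-equivariant biholomorphism onto $e(\lambda)N_H$. Indeed its inverse is given by the principal logarithm of $e(\lambda^0)^{-1}c$ in a faithful representation. This takes values in the required affine space near $c=e(\lambda)$, hence everywhere by the identity theorem.

Note also that $e(\lambda^0)=f(c)$, where $f$ is the locally constant function sending a neighborhood of each eigenvalue of $e(\lambda^0)$ to that eigenvalue. So if $h\in G$ conjugates $c$ to another such element $\tilde c$, then $h$ commutes with $e(\lambda^0)$ and $\Ad(h)x=\tilde x$.

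{\bf Step 3.} Let $\Phi(z)$ be an isomorphism between the normal forms given by $x$ and $\tilde x$, with $\Phi(0)\in P$. Then $\Phi z^{-\lambda^0}z^{-x}=z^{-\lambda^0}z^{-\tilde x}h$ with $h$ independent of $z$. By Step 2, $\Phi=z^{-\lambda^0}hz^{\lambda^0}$, and $\Phi$ takes values in the centralizer of $e(\lambda^0)$. The limit $\Phi(0)$ lies in the connected group $Z_G(\lambda^0)\subset H$. Thus $h=\Phi(1)\in H$.

The elements $h\in H$ for which this limit exists and lies in $P$ form a parabolic subgroup. Its roots satisfy either $\langle\beta,\lambda^0\rangle<0$, or $\langle\beta,\lambda^0\rangle=0$ and $\langle\beta,\alpha\rangle\geq0$. This subgroup is $Q_H$. Hence isomorphisms of normal forms correspond exactly to elements of $Q_H$ conjugating $c$ to $\tilde c$.

{\bf Step 4.} It remains to see that the conjugation map $Q\times^{Q_H}e(\lambda)N_H\to e(\lambda)N$ is an isomorphism. It is surjective by the Jordan decomposition, since the centralizer of $e(\lambda)$ in $N$ lies in $N_H$. It is injective by Step 2, since the centralizer of $e(\lambda^0)$ in $Q$ is $Q_H$. As $\lambda$ varies we obtain a bijective holomorphic map of manifolds, hence a biholomorphism.

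Finally, for a coordinate $\tilde z=z\exp u(z)$, multiply the frame by $\exp(u\Ad(z^{-\lambda^0})x)\exp(u\lambda^0)$. This gives a normal form in $\tilde z$ with the same $x$ and the same flat frame.
\end{proof}

\section{Moduli of semistable parabolic connections}\label{moduli}

Let $Q_i=L_iN_i$ be any parabolic subgroups with Levi factors $L_i$. For $s\in S$ put
\[
 \cN_s=G^{2g}\times\prod_i\big(\Gs\times^{Q_i}s_iN_i\big).
\]
A point $[h_i,x_i]$ of the $i$-th factor consists of a flag $h_iQ_i$ and the element $c_i=h_ix_ih_i^{-1}$. Let $\mu:\cN_s\to\Gs$ be the product in \eqref{relation}. The varieties $Y_s=\mu^{-1}(\zeta)$ form a family $Y\to S$. The set of conjugates of $s_iN_i$ is the closure of an induced conjugacy class and does not depend on $Q_i$ (apply \cite{LuS} in the centralizer of $s_i$). So forgetting the flags gives a projective surjection $Y\to R$. Let $\pi:Y\to X$ be the induced map.

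Call $\theta=(\theta_i)$ \emph{admissible} if $\theta_i\in\fz(\fl_i)\cap\ft_\R$ and all roots of $N_i$ are nonnegative on $\theta_i$. Let $S^\theta\subset S$ be the affine open set where $\beta(s_i)\neq1$ for each root $\beta$ of $N_i$ vanishing on $\theta_i$.

A \emph{reduction} of $y\in Y$ is a point $hP'\in G/P'$ fixed by all $A_j,B_j,c_i$, with $P'\supset B$ maximal. Its \emph{degree} is $\sum_i\langle\omega,w_i\theta_i\rangle$, where $h^{-1}h_i\in P'\dot w_iQ_i$. We call $y$ \emph{$\theta$-semistable} (resp.\ \emph{$\theta$-stable}) if all its reductions have degree $\leq0$ (resp.\ $<0$). Applying $\omega$ to \eqref{relation} shows that a reduction can exist only if
\begin{equation}\label{det}
 \prod_i\omega(w_is_i)=1 .
\end{equation}

\begin{Proposition}\label{git}
Let $\theta$ be admissible. Over $S^\theta$, the $\theta$-(semi)stable points are the (semi)stable points for an ample $\Gs$-linearized line bundle on $Y$. Hence the semistable locus has a good quotient $M_B^\theta$, which is projective over $X|_{S^\theta}$.
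\end{Proposition}

\begin{proof}
Only the signs of finitely many rational linear forms in $\theta'$ matter. Using a rational $W$-invariant inner product, we may thus assume that $\theta_i=\theta_i'$ is a character. It defines a parabolic subgroup $P(\theta_i)\supset Q_i$ and an ample line bundle on $G/P(\theta_i)$.

The proper map $Y\to R\times\prod_iG/P(\theta_i)$ is finite over $S^\theta$. Indeed, let $L'\supset T$ be the Levi factor of $P(\theta_i)$. The centralizer of $s_i$ in $L'$ has identity component $L_i$, so
$L'\times^{Q_i\cap L'}s_i(N_i\cap L')\cong L'/L_i$
has finite fibers over $L'$. As $R$ is affine, the product of our line bundles is ample on $Y|_{S^\theta}$.

We apply the Hilbert-Mumford criterion for varieties projective over an affine variety \cite{GHH}. The limit of $y$ under a one-parameter subgroup $\tau$ exists exactly when the tuple lies in the parabolic subgroup $P(\tau)$. After conjugation $\tau$ is dominant, and the Mumford weight is $-\sum_i(\tau,w_i\theta_i)$, where $h_i\in P(\tau)\dot w_iQ_i$. Now $\tau$ is a positive combination of the characters $\omega$ of the maximal parabolic subgroups containing $P(\tau)$. The assertion follows.
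\end{proof}

\noindent{\bf Proof of Theorem \ref{moduli-exists}.}
Take $\lambda^0$, $U$, $\theta$ and $Q_i$ as in section \ref{normal-form}. Then $\theta$ is admissible and $s(U)\subset S^\theta$. Combine Proposition \ref{local-rh} with the relative Riemann-Hilbert correspondence on the punctured curve \cite[I.2.23]{De}. We find that a family of parabolic connections over $Z$ with exponents in $U$ is locally the same as a map $Z\to Y\times_SU$. Isomorphisms of families correspond to conjugation by maps $Z\to G$.

We claim that $\alpha$-(semi)stability corresponds to $\theta$-(semi)stability. Let $V$ be the irreducible representation of highest weight $\omega$, with highest weight vector $v_\omega$ and a norm making the weight spaces orthogonal. A reduction of $y$, with relative positions $w_i'$, is a flat reduction on the punctured curve. Near $t_i$, in the frame of \eqref{nf}, it is given by the line spanned by
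\[
 \sigma=z^{-\lambda_i^0}z^{-x}v,\qquad v\in Q_i(\dot w'_i)^{-1}v_\omega .
\]
The line $\C v$ is preserved by the monodromy, hence by $e(\lambda_i^0)$ and $x$. So $\C\sigma=\C z^{-\lambda_i^0}v$ extends holomorphically to $z=0$. Thus the reductions of $y$ are exactly the $\nabla$-invariant reductions $F$ of $E$.

We estimate $\|z^{\alpha_i}\sigma\|$ in two ways as $z\to0$ along the positive real axis. First, the line bundle $F(\omega)\subset E(V)$ is locally generated by $k(z)\dot w_i^{-1}v_\omega$, where $k$ is a holomorphic $G$-valued function with $k(0)\in P_i$. The function $z^{\alpha_i}k(z)z^{-\alpha_i}$ and its inverse are bounded. If $r_i$ is the residue of $\nabla$ on $F(\omega)$, it follows that
\[
 \|z^{\alpha_i}\sigma\|\asymp z^{\langle\omega,w_i\alpha_i\rangle-\mathrm{Re}\,r_i}.
\]
Second, $\|z^{\alpha_i}\sigma\|=\|z^{\theta_i}z^{-x}v\|$. The lowest $\theta_i$-weight occurring in $v$ is $a_i=\langle\omega,w_i'\theta_i\rangle$, and $\fn_H$ strictly raises $\theta_i$-weights. So this norm lies between $z^{a_i+2\epsilon}$ and $z^{a_i-2\epsilon}$ for small $z$.

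Since $\deg F(\omega)=-\sum r_i$, we obtain $|\pardeg F-\sum a_i|\leq2n\epsilon$. Both numbers lie in a fixed finite union of cosets of $\Z$. They are therefore equal when $\epsilon$ is small, and the claim follows.

A good quotient is a universal categorical quotient of complex spaces \cite[Proposition 5.5]{Si2}. Hence
\begin{equation}\label{chart}
 M^\alpha|_U=M_B^\theta\times_SU
\end{equation}
corepresents the moduli functor over $U$, and its restrictions do so over the open subsets of $U$. These spaces glue by their universal property. Proposition \ref{git} gives the remaining assertions.
\hfill$\square$

\begin{Remark}\label{reduction}
Let $K$ be the kernel of the isogeny $Z(G)^0\times\Gs\to G$. The finite group $K^{2g}$ acts by multiplication on the $A_j,B_j$. The morphism $M_B^\theta\to X$ for $G$ is obtained from the one for $\Gs$ by taking the product with $(Z(G)^0)^{2g}$ and dividing by $K^{2g}$. This action preserves the symplectic forms of the next section, and it is free if $[G,G]$ is simply connected. Finite symplectic quotients preserve symplectic singularities \cite[Proposition 2.4]{Be}. So it suffices to prove Theorems \ref{main-thm} and \ref{general-thm} for $\Gs$. For $\Gs$, all our spaces are products over the simple factors.
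\end{Remark}

In sections \ref{symplectic}--\ref{irreducibility} we therefore assume $G=\Gs$. We take any admissible $\theta$ and any $s\in S^\theta$, and study the fiber
\[
 p:M^\theta_s\longrightarrow X_s
\]
of $M_B^\theta\to X$. By \eqref{chart} with $\lambda^0=\lambda$, this includes $\RH_\lambda$. Since $\dim\cN_s=\delta+2\dim G$, every component of $Y_s$ has dimension at least $\delta+\dim G$.

\section{Symplectic structure on the moduli space}\label{symplectic}

By \cite{Bo}, $G\times^{Q_i}s_iN_i$ is a quasi-Hamiltonian $G$-space with moment map $c_i$. By fusion \cite{AMM}, so is $\cN_s$, with moment map $\mu$. Its $G$-invariant $2$-form $\varpi$ has the following properties.

\begin{enumerate}
\item[(a)] $\varpi$ is the sum of forms $\varpi_i$ on the factors $G\times^{Q_i}s_iN_i$ and of the pull-back of a fixed form on $G^{2g+n}$ by $(A_j,B_j,c_i)$. The pull-back of $\varpi_i$ to $G\times s_iN_i$ is the restriction of the form of the double $G\times G$. The latter is invariant under $(h,x)\mapsto(hk,k^{-1}xk)$ for each $k\in G$.
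\item[(b)] Since $\zeta$ is central, $\varpi$ is nondegenerate on $T_y\cN_s$ for every $y\in Y_s$. The kernel of $d\mu_y$ is the $\varpi$-orthogonal of the orbit, and its image is $(\Lie G_y)^\perp$. In particular, for a holomorphic map $f$ from a manifold to $Y_s$, the form $f^*\varpi$ is unchanged when $f$ is conjugated by a holomorphic $G$-valued function.
\item[(c)] The quotient of the stable locus of $Y_s$ is a symplectic orbifold of dimension $\delta$.
\end{enumerate}

\begin{Lemma}\label{isotropy}
Let $A\subset T$ be a subtorus, possibly trivial. Let $\cN'$ be a component of the fixed locus $\cN_s^A$, and let $Z\subset Y_s\cap\cN'$ be an irreducible locally closed subvariety. Then
\[
 2\dim Z\leq\dim\cN'+\dim\pi(Z).
\]
\end{Lemma}

\begin{proof}
We replace $Z$ by its smooth locus, and shrink it repeatedly to non-empty open subsets in the classical topology. By Sard's theorem the pointwise choices below can then be made holomorphically. The space $T_y\cN'=(T_y\cN_s)^A$ is symplectic. By linear algebra it thus suffices to show that $\varpi|_Z$ has rank at most $\dim\pi(Z)$ at some point.

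{\bf Step 1.} The pull-back of $\varpi$ does not depend on the flags. More precisely, take maps from $Z$ to $\cN_s$ and to a space of the same kind, built from other parabolic subgroups containing $T$ and other $s_i$. Suppose that they give the same tuple $(A_j,B_j,c_i)$. After shrinking, the two $i$-th flags have constant relative position. We can then lift the two maps to $(h_i,x_i)$ and $(h_i\dot w_i,\dot w_i^{-1}x_i\dot w_i)$, with $\dot w_i$ constant. By (a) the two pull-backs agree.

{\bf Step 2.} We pass to the semisimplification. For $y\in Z$ choose a minimal parabolic subgroup containing its tuple $\rho(y)$. After shrinking and conjugating, this is a fixed $P(\tau)\supset B$, with $\tau$ a cocharacter of $T$. The limit $\rho_0(y)=\lim_{t\to0}\tau(t)\rho(y)\tau(t)^{-1}$ is irreducible in the Levi factor, so its $G$-orbit is closed \cite{Ri}.

Replace the $i$-th flag by a Borel subgroup of $P(\tau)$ containing $c_i$. This gives a map $f_1$ whose $i$-th component is $[h_i,x_i]$, with $h_i\in P(\tau)$ and $x_i\in\tilde s_iN_B$. Here $\tilde s_i\in Ws_i$ may be assumed constant. By Step 1 and (b), $f_1^*\varpi=\varpi|_Z$. The maps $f_t=\tau(t)\cdot f_1$ extend holomorphically to $t=0$, because
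\[
 \tau(t)\cdot[h_i,x_i]=[\tau(t)h_i\tau(t)^{-1},\tau(t)x_i\tau(t)^{-1}].
\]
By invariance and continuity, $f_0^*\varpi=\varpi|_Z$. The tuple of $f_0$ is $\rho_0$.

{\bf Step 3.} We may assume that $\pi|_Z$ is a submersion onto a manifold and has a section $\sigma$. The tuples $\rho_0(y)$ and $\rho_0(\sigma\pi(y))$ have closed orbits and the same image in $X_s$, so they are conjugate. By (b) and Step 1, on a smaller open set we have
$\varpi|_Z=\pi^*(f_0\circ\sigma)^*\varpi$.
This gives the bound on the rank.
\end{proof}

Let $A\subset T$ be a subtorus, with centralizer $G_A$. A component $\cN'$ of $\cN_s^A$ is the analogue of $\cN_s$ for $G_A$, built from $G_A\cap\dot w_iQ_i\dot w_i^{-1}$ and $w_is_i$ for some $w_i\in W$. The center of $G_A$ acts trivially on it, and $\mu$ maps it to the coset $(\prod_iw_is_i)[G_A,G_A]$. Put $\delta'=\dim\cN'-2\dim(G_A/A)$. If $n_i$ is the number of roots of $\dot w_iN_i\dot w_i^{-1}$ that are nontrivial on $A$, then
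\begin{equation}\label{defect}
 \delta-\delta'=(2g-2)\dim(G/G_A)+2\sum_in_i-2\dim A .
\end{equation}

Call $y\in Y_s\cap\cN'$ \emph{$A$-regular} if its stabilizer in $G_A$ has identity component $A$. This forces $A=Z(G_A)^0$, so only finitely many $A$ occur.

\begin{Lemma}\label{regular}
\begin{enumerate}
\item At an $A$-regular point, $\mu:\cN'\to\zeta[G_A,G_A]$ is a submersion. The $A$-regular points of $\cN'$ form a smooth variety of dimension $\delta'+\dim(G_A/A)$. Its image under any $G$-invariant morphism has dimension at most $\delta'$.
\item Every point of $M_s^\theta$ is represented by a semistable $A$-regular point, for some $A$.
\item Every point of $X_s$ is the image of an $A$-regular point, with $A\neq1$ if the point is reducible.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), take $A$-invariants in (b) and note that the $G_A$-orbits have dimension $\dim(G_A/A)$.

For (2), take a point whose orbit is closed in the semistable locus. Its stabilizer is reductive. Let $A$ be a maximal torus of the stabilizer, conjugated into $T$.

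For (3), take in the same way a tuple with closed orbit in $R_s$ and a maximal torus $A$ of its stabilizer. The torus is trivial only if the tuple is irreducible \cite{Ri}. By Borel's theorem $A$ has a fixed point on the projective fiber of $Y_s\to R_s$, and this point is $A$-regular.
\end{proof}

Let $X_s^{\mathrm{r}}\subset X_s$ be the closed subset of reducible classes. By Lemma \ref{regular}, its complement has dimension at most $\delta$.

\begin{Proposition}\label{dimension}
Let $G$ be simple. Let $b$ be the number of Borel subgroups among the $Q_i$, and let $b'$ be the number of proper subgroups among them.
\begin{enumerate}
\item If $2g-2+b>0$, then $\dim X_s^{\mathrm r}\leq\delta$. Moreover $\dim X_s^{\mathrm r}\leq\delta-2$, unless $G=SL_2$ and $2g-2+b=1$.
\item If $g=1$ and $b'\geq1$, then $\dim X_s^{\mathrm r}\leq\delta-2(b'-1)$.
\end{enumerate}
The same bounds hold for each $\delta'$ with $A\neq1$.
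\end{Proposition}

\begin{proof}
By Lemma \ref{regular} it suffices to bound $\delta'$. If $Q$ is a proper parabolic subgroup, then $T$ acts on $G/Q$ with finite kernel, so the roots of the unipotent radical of $Q$ span $\ft^*$. Thus $n_i\geq\dim A$ for each proper $Q_i$, and \eqref{defect} gives (2).

Put $u=\frac12\dim(G/G_A)$. For a Borel subgroup we have $n_i=u$, so
\[
 \delta-\delta'\geq2\big((2g-2+b)u-\dim A\big).
\]
We have $u\geq\dim T\geq\dim A$. Equality throughout means that $A=T$ and that every positive root is simple, that is, $G=SL_2$. This gives (1).
\end{proof}

\section{Riemann-Hilbert correspondence}\label{riemann-hilbert}

We first record a transversality statement. For fixed $x_i\in G$, the map
\[
 (A_j,B_j,h_i)\longmapsto\prod_j[A_j,B_j]\prod_ih_ix_ih_i^{-1}
\]
is a submersion wherever the tuple is irreducible, since the cokernel of its differential is dual to the Lie algebra of the centralizer. Hence, for any subvarieties $\Omega_i\subset G$:
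\begin{equation}\label{transverse}
 \begin{gathered}
 \text{the scheme of irreducible solutions $(A_j,B_j,h_i,x_i)$, with product $\zeta$}\\
 \text{and $x_i\in\Omega_i$, is smooth over $\textstyle\prod_i\Omega_i$.}
 \end{gathered}
\end{equation}

\begin{Proposition}\label{birational}
Assume $\dim X_s^{\mathrm r}<\delta$. Assume also that $G$ is of type $A$ or that all $Q_i$ are Borel subgroups. Then $p$ is birational.
\end{Proposition}

\begin{proof}
By Lemma \ref{isotropy}, $\dim\pi^{-1}(X_s^{\mathrm r})<\delta+\dim G$. So the irreducible points are dense in $Y_s$. Apply \eqref{transverse} with $\Omega_i=s_iN_i$. It shows that the irreducible points for which each $c_i$ lies in the dense conjugacy class of the image of $G\times^{Q_i}s_iN_i$ are still dense.

Over that class the map $G\times^{Q_i}s_iN_i\to G$ is an isomorphism. Indeed, the Jordan decomposition reduces this to the birationality of the Springer map of the connected group $Z_G(s_i)$, which holds for Borel subgroups and for all parabolic subgroups in type $A$. Thus $Y_s\to R_s$ is an isomorphism between dense invariant open sets of irreducible points. Such points are stable on both sides, so the isomorphism descends to dense open subsets of the quotients.
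\end{proof}

\noindent{\bf Proof of Theorem \ref{general-thm}.}
(1) By Lemma \ref{regular}(2), each component of $M_s^\theta$ is the closure of the image of a component $Z$ of the variety of semistable $A$-regular points of some $\cN'$. This image has dimension at most $\delta'$. On the other hand, Lemma \ref{isotropy} gives
\[
 \dim\pi(Z)\geq2\dim Z-\dim\cN'=\delta' .
\]
So $p$ is generically finite on that component.

If all semistable points are stable, then $M^\theta_s$ is a symplectic orbifold by (c). The preimage in $Y_s$ of a subvariety $Z\subset M_s^\theta$ then has dimension $\dim Z+\dim G$. Lemma \ref{isotropy} with $A=1$ gives $2\dim Z\leq\delta+\dim p(Z)$.

(2) Put $s^\eta=(s_ie(\eta\theta_i))_i$ for $\eta$ in a small disc $\Delta$. Suppose a point of $Y_{s^\eta}$ has a reduction of degree $a$. By \eqref{det},
\[
 \exp(-2\pi\sqrt{-1}\,\eta a)\prod_i\omega(w_is_i)=1 .
\]
There are finitely many choices of $\omega$ and $(w_i)$. After shrinking $\Delta$, the equation therefore forces $a=0$ whenever $\eta\neq0$. So \emph{every} point of $Y_{s^\eta}$ is $\theta$-semistable for $\eta\neq0$, and $X_{s^\eta}$ lies in the image of $M_B^\theta$. This image is closed by Proposition \ref{git}. It thus contains all the limits in question.

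Conversely, represent a point of $M_s^\theta$ by a semistable $A$-regular point $y\in\cN'$. Each cocharacter of $A$ and its inverse fix $y$, so their Mumford weights vanish. Hence $\sum_iw_i\theta_i$ is orthogonal to $\Lie A$ and lies in $\Lie[G_A,G_A]$. Deform $\cN'$ to the component of $\cN_{s^\eta}^A$ with the same $w_i$. Then $\mu$ maps the whole family to the single coset $\zeta[G_A,G_A]$. By Lemma \ref{regular}(1) and the implicit function theorem, $y$ extends to a holomorphic family $y_\eta\in Y_{s^\eta}$. So $\pi(y)$ is one of the limits.

(3) Suppose $\dim X_s\leq\delta$. Lemma \ref{isotropy} gives
\begin{equation}\label{flat}
 \dim Y_s\leq\delta+\dim G .
\end{equation}
The total space of the family $(Y_{s^\eta})_{\eta\in\Delta}$ is locally defined by $\dim G$ equations in a manifold of dimension $\delta+2\dim G+1$. By \eqref{flat}, none of its components lies over $\eta=0$. So every point of $Y_s$ is a limit of points with $\eta\neq0$, and $p$ is surjective by (2). The converse follows from (1).

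(4) We may assume $G$ simple. If no $Q_i$ is proper, then $\theta=0$, $Y_s=R_s$, and $p$ is an isomorphism. In all other cases under consideration $\dim X_s\leq\delta$ by Proposition \ref{dimension}, and (3) applies.

(5) We may assume that $G=SL_r$ and that some $Q_i$ is proper. By Propositions \ref{dimension} and \ref{birational}, only one case remains: $g=1$, exactly one $Q_i$, say $Q_1$, is proper, and $Y_s$ meets some $\cN'$ with $n_1=\dim A>0$, where $A=Z(G_A)^0$.

The roots of $\dot w_1N_1\dot w_1^{-1}$ are the edges of a connected complete multipartite graph on $r$ vertices. The Levi subgroup $G_A$ partitions the vertices into $\dim A+1$ classes, and $n_1$ counts the edges joining different classes. The equality $n_1=\dim A$ makes each of these edges a bridge. So the graph is a star, and each class not containing the center is a single leaf.

By duality we may assume that $Q_1$ stabilizes a line $\ell$. The relation \eqref{relation} on the block of such a leaf shows that $s_1$ acts on $\C^r/\ell$ by the scalar $\zeta$. Hence $s_1=\zeta$, and $\theta_1\neq0$ because $s\in S^\theta$. Semistability now says that $\ell$ generates $\C^r$ under $A_1$ and $B_1$. Since $A_1B_1-B_1A_1$ has image in $\ell$, the two matrices commute \cite[Proposition 2.8]{Na}. So $p$ is, on points, the Hilbert-Chow map for subschemes of length $r$ of $(\C^\times)^2$ whose points have product $(1,1)$. It is injective on the dense open set of reduced subschemes and surjective by (4). Hence it is birational.
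\hfill$\square$

\section{Irreducibility and singularities of the moduli space}\label{irreducibility}

In this section all $Q_i$ are Borel subgroups and $m:=2g-2+n>0$. By Remark \ref{reduction} we may assume $G$ simple. Then $S=T^n$ and $\delta=m\dim G-n\dim T$. By Proposition \ref{dimension}, the bound \eqref{flat} holds for all $s\in S$. So each scheme $\mu^{-1}(\zeta)$ is a local complete intersection, and every component of $Y$ dominates $S$. We call the case $G=SL_2$, $m=1$ \emph{exceptional}.

\begin{Lemma}\label{total}
The morphism $M_B^\theta\to X|_{S^\theta}$ is an isomorphism over the locus where the tuple is irreducible and all $s_i$ are regular. This locus and its preimage are dense.
\end{Lemma}

\begin{proof}
For regular $s_i$ the centralizer is $T$, and the flag is a regular function of $(c_i,s_i)$. Irreducible points are stable. This proves the first assertion. For general $s$ all $s_i$ are regular, and \eqref{det} shows that all tuples are irreducible. Density follows, because each component of $Y$ dominates $S$.
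\end{proof}

\begin{Proposition}\label{count}
Outside the exceptional case, $Y_s$ is non-empty and irreducible.
\end{Proposition}

\begin{proof}
Spread out over a finitely generated subring of $\C$ and reduce modulo a general maximal ideal. This preserves the number and the dimensions of the geometric components. For an irreducible character $\chi$ of $G(\F_q)$, let $V_\chi^{(i)}$ be the space of $N_i(\F_q)$-invariants in the corresponding representation. The Frobenius formula gives
\[
 |Y_s(\F_q)|=\frac{|\cN_s(\F_q)|}{|G(\F_q)|}\sum_\chi\frac{\overline{\chi(\zeta)}}{\chi(1)}\,\chi(1)^{-m}\prod_i\Tr\big(s_i\mid V_\chi^{(i)}\big).
\]
If $V_\chi^{(i)}\neq0$, then $\chi$ occurs in a principal series, so $\dim V_\chi^{(i)}\leq|W|$ by the Bruhat decomposition. The nontrivial characters therefore contribute at most $|W|^n\sum_{\chi\neq1}\chi(1)^{-m}$ to the sum, in absolute value.

By \cite[Theorem 1.1]{LS1}, $\sum_{\chi\neq1}\chi(1)^{-m}$ tends to $0$ as $q\to\infty$ whenever $m>2/h$, where $h$ is the Coxeter number. This inequality fails only in the exceptional case. Hence $|Y_s(\F_q)|=(1+o(1))\,q^{\delta+\dim G}$. All components have dimension $\delta+\dim G$, so the Lang-Weil estimate shows that there is exactly one.
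\end{proof}

\begin{Proposition}\label{normal}
The varieties $M_s^\theta$ and $X_s$ are irreducible and normal of dimension $\delta$, and $p$ is surjective and birational.
\end{Proposition}

\begin{proof}
Surjectivity was proved in section \ref{riemann-hilbert}. Suppose first that we are not in the exceptional case. Propositions \ref{count}, \ref{dimension} and \ref{birational} give everything except normality.

The solutions of the product relation form $G^{m+1}$, and $R_s$ is a fiber of the map $G^{m+1}\to(G\git G)^n$ given by the $c_i$. Source and target are smooth, so this map is flat by \eqref{flat}. Taking invariants, $G^{m+1}\git G\to(G\git G)^n$ is flat. Its source is Cohen-Macaulay by the Hochster-Roberts theorem, hence so is the scheme-theoretic fiber supported on $X_s$. The scheme-theoretic fibers of $G\to G\git G$ are normal by Steinberg's theorem \cite[\S3.10]{Sl}. Taking them as the $\Omega_i$ in \eqref{transverse}, we see that our fiber is normal outside $X_s^{\mathrm r}$. That subset has codimension at least two, so $X_s$ is normal by Serre's criterion. (Compare the argument for $GL_r$ in \cite[\S6]{In}.)

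Next, the stabilizer of a closed semistable orbit is reductive and lies in a Borel subgroup. So it is diagonalizable. By Luna's slice theorem the same holds for every semistable point. By (b), a singular semistable point of the scheme $\mu^{-1}(\zeta)$ is therefore conjugate to an $A$-regular point with $A\neq1$. By Lemma \ref{regular} and Proposition \ref{dimension}, these points form a set of dimension at most
\[
 \max\,(\delta'+\dim G-\dim A)\leq\delta+\dim G-3 .
\]
So the semistable locus is normal, and so is its quotient $M_s^\theta$.

In the exceptional case we use the trace coordinates $SL_2^2\git SL_2\cong\C^3$ \cite{Go}. For $(g,n)=(0,3)$ they give $X=S$. For $(g,n)=(1,1)$ they present $X$ as the family of cubic surfaces
\[
 x^2+y^2+z^2-xyz-2=\Tr(\zeta s_1^{-1}),
\]
each irreducible with isolated singularities. In both cases $X$ and $X_s$ are normal and irreducible. By Lemma \ref{total} and Zariski's main theorem, $p$ has connected fibers. It is generically finite on each component by section \ref{riemann-hilbert}.

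For $(0,3)$ it follows that $M^\theta_s$ is a point. For $(1,1)$ a reduction exists only if $s_1=\zeta$. Then $\theta_1\neq0$, so its degree is nonzero. Thus semistable points are stable and $M_s^\theta$ is a connected orbifold. It is therefore normal and irreducible, and $p$ is birational.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main-thm}.}
The first assertion and (1) follow from \eqref{chart}, Lemma \ref{total} and Proposition \ref{normal}.

For (2), only the symplectic singularities remain. Choose an admissible $\tilde\theta$ close to $\theta$ on which no root and none of the forms $\sum_i\langle\omega,w_i\tilde\theta_i\rangle$ vanishes. Then $\tilde\theta$-semistable points are $\tilde\theta$-stable and $\theta$-semistable. We obtain projective birational morphisms of normal varieties
\[
 M_s^{\tilde\theta}\longrightarrow M_s^\theta\longrightarrow X_s .
\]
The first variety is a symplectic orbifold, so it has symplectic singularities \cite{Be}. Its map to either of the others is an isomorphism outside a subset of codimension at least two in the target. Hence its form induces a symplectic form on the smooth locus of the target. This form extends to a resolution of $M_s^{\tilde\theta}$, which proves (2).

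For (3), let $y$ be stable. Near its image, $M^\theta_s$ is the quotient of the symplectic vector space $V=\ker d\mu_y/\fg\cdot y$ by the finite group $G_y/Z(G)$. Let $\gamma\in G_y$ be noncentral and let $G_\gamma$ be its centralizer, which is connected. The tuple lies in $G_\gamma$, and each of the $n$ Borel subgroups given by the flags contains a maximal torus of $G_\gamma$. So the center of $G_\gamma$ fixes $y$. Hence $G_\gamma$ is semisimple. This is impossible in type $A$, and $M_s^\theta$ is then smooth.

In general, taking $\gamma$-invariants gives $\dim V^\gamma=m\dim G_\gamma-n\dim T$. So $V^\gamma$ has codimension $m\dim(G/G_\gamma)$. The even number $\dim(G/G_\gamma)$ is at least four. Otherwise $\fg/\Lie G_\gamma$ would be a two-dimensional representation of a semisimple group with weights $\pm\beta$, and $2\beta$ would be a root. The age of a symplectic automorphism is half the codimension of its fixed space, so $\gamma$ has age at least two. The quotient is terminal by the Reid-Tai criterion. It is singular if such a $\gamma$ exists, by the Chevalley-Shephard-Todd theorem.

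Finally let $G$ not be of type $A$. By the Borel-de Siebenthal classification, some noncentral $\gamma\in T$ has a semisimple centralizer $G_\gamma$. Apply Proposition \ref{normal} to the simple factors of the simply connected cover of $G_\gamma$, using the Borel subgroups $Q_i\cap G_\gamma$, the same $\theta$, and lifts of $s_i$ and $\zeta$. We obtain a point $y\in Y_s$ that is fixed by $\gamma$ and semistable for $G_\gamma$. Suppose $y$ were unstable for $G$. Kempf's parabolic subgroup contains $\gamma$, and each of its maximal tori contains a destabilizing one-parameter subgroup \cite{Ke}. Choosing the torus to contain $\gamma$, we would destabilize $y$ within $G_\gamma$. So $y$ is semistable, hence stable, and it gives a singular point of $M_s^\theta$.
\hfill$\square$

\section{Isomonodromic deformation}\label{isomonodromy}

\noindent{\bf Proof of Theorem \ref{gpp-thm}.}
Over a small contractible open set $\cT'\subset\cT$, choose relative coordinates $z_i$ along the marked sections. Choose also a topological trivialization of the pointed family that preserves the $z_i$ on small discs. Let $C'$ be a fiber over $\cT'$.

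A family of parabolic connections consists of a relative local system on the punctured curves, together with parabolic extensions of the associated flat bundle over the discs. The trivialization transports both. So for any $Z\to\cT'$, families on $\cC_Z$ are equivalent to families on $C'\times Z$. This is the isomonodromic deformation. It preserves the corresponding maps to $Y\times_SU$, hence semistability and monodromy. Therefore the relative moduli space over $\cT'$ exists and is the product of $\cT'$ with the moduli space of $C'$.

The flat $Q_i$-reductions do not depend on the coordinates, by Proposition \ref{local-rh}. Two trivializations that agree on $C'$ differ on each fiber by a homeomorphism isotopic to the identity, and such a homeomorphism does not change the isomorphism class of a local system with flat reductions. So in every chart \eqref{chart} the product structure is independent of the choices. These local product structures make $M^\alpha_{\cC/\cT}\to\cT$ a flat fiber bundle, compatibly with $\RH$. Such a bundle is trivial over $\tilde\cT$, and paths have unique horizontal lifts.
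\hfill$\square$

\begin{thebibliography}{HKSZ}

\bibitem[AMM]{AMM} A.~Alekseev, A.~Malkin, E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998).

\bibitem[Be]{Be} A.~Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000).

\bibitem[Bo]{Bo} P.~Boalch, \emph{Riemann-Hilbert for tame complex parahoric connections}, Transform. Groups 16 (2011); arXiv:1003.3177.

\bibitem[CG]{CG} N.~Chriss, V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).

\bibitem[De]{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[Go]{Go} W.~Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory II, EMS, 2009.

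\bibitem[GHH]{GHH} M.~Gulbrandsen, L.~Halle, K.~Hulek, \emph{A relative Hilbert-Mumford criterion}, Manuscripta Math. 148 (2015).

\bibitem[HKSZ]{HKSZ} P.~Huang, G.~Kydonakis, H.~Sun, L.~Zhao, \emph{Tame parahoric nonabelian Hodge correspondence on curves}, arXiv:2205.15475.

\bibitem[HS]{HS} P.~Huang, H.~Sun, \emph{Filtered Stokes $G$-local systems in nonabelian Hodge theory on curves}, arXiv:2404.13553.

\bibitem[In]{In} M.~Inaba, \emph{Moduli of parabolic connections on a curve and Riemann-Hilbert correspondence}, arXiv:math/0602004; J. Algebraic Geom. 22 (2013).

\bibitem[IIS]{IIS} M.~Inaba, K.~Iwasaki, M.-H.~Saito, \emph{Moduli of stable parabolic connections, Riemann-Hilbert correspondence and geometry of Painlev\'e equation of type VI, Part I}, Publ. RIMS 42 (2006).

\bibitem[IS]{IS} M.~Inaba, M.-H.~Saito, \emph{Moduli of regular singular parabolic connections of spectral type on smooth projective curves}, arXiv:1611.01625.

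\bibitem[KS]{KS} D.~Kaplan, T.~Schedler, \emph{Multiplicative preprojective algebras are 2-Calabi-Yau}, Algebra Number Theory 17 (2023).

\bibitem[Ke]{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[LS1]{LS1} M.~Liebeck, A.~Shalev, \emph{Character degrees and random walks in finite groups of Lie type}, Proc. London Math. Soc. 90 (2005).

\bibitem[LS2]{LS2} M.~Liebeck, A.~Shalev, \emph{Fuchsian groups, finite simple groups and representation varieties}, Invent. Math. 159 (2005).

\bibitem[LuS]{LuS} G.~Lusztig, N.~Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. 19 (1979).

\bibitem[Na]{Na} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, AMS, 1999.

\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. 57 (1988).

\bibitem[Sh]{Sh} C.~Shu, \emph{The irreducibility of tame character varieties}, arXiv:2611.33976.

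\bibitem[Si1]{Si1} C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).

\bibitem[Si2]{Si2} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Ya]{Ya} D.~Yamakawa, \emph{Geometry of multiplicative preprojective algebra}, Int. Math. Res. Pap. (2008); arXiv:0710.2649.

\end{thebibliography}

\end{document}
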